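# Composite fermion states of Bose condensates at low angular momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare composite fermion (CF) trial states with the exact yrast states of $N$ weakly interacting trapped bosons, for arbitrary $N$. For direct projection we obtain the overlap in closed form at every angular momentum $2\le L\le N$. At the single vortex it equals $1-1/(24N)+O(N^{-2})$, which proves a convergence so far observed only numerically. For $L\ge4$ it tends to one if and only if $N-L=o(\sqrt N)$, so the conjectured convergence for all $L\le N$ fails. With the Jain–Kamilla projection the overlap tends to zero uniformly for $4\le L\le N$. The directly projected CF states with a fixed number $r\ge2$ of vortices have exponentially small overlap with the yrast states.

---

Weakly interacting bosons in a rotating harmonic trap occupy the lowest Landau level (LLL) [1], and Cooper and Wilkin [2] found that non-interacting composite fermions describe small systems of this kind very well. Viefers, Hansson and Reimann [3] compared different LLL projections for $N=4$ and obtained large overlaps for the compact CF states of Jain and Kawamura [4]. They proposed testing the CF single vortex, $L=N$, at large $N$, using either direct projection (Method I) or the Jain–Kamilla projection [5] (Method II).

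Korslund and Viefers [6] computed the Method I overlap up to $N=43$ and fitted its deviation from unity to $1/N$. They had no proof, and expected convergence to fail already at $L=N-1$. Viefers and Taillefumier [7] instead gave evidence for convergence at all $L\le N$. They left open both a proof and the large-$N$ behaviour of Method II. In this paper we settle these questions, and also treat the few-vortex states of Ref. [2]. The main tool is that both projections can be carried out exactly, and that each produces a cumulant.

We drop the Gaussian factor and choose units in which the monomials are orthogonal with $\|z^\alpha\|^2=\alpha!=\prod_i\alpha_i!$. Up to a positive factor, the $\delta$-function interaction is

$$H=\sum_{i<j}P_{ij},$$

where the orthogonal projection $P_{ij}$ replaces $z_i$ and $z_j$ by their mean. For $2\le L\le N$ the exact yrast state is [8]

$$\Phi=e_L(z_1-z_c,\dots,z_N-z_c),$$

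where $e_L$ is the elementary symmetric polynomial and $z_c=\sum_i z_i/N$.

A CF orbital with Landau index $n$ and angular momentum $b-n$ acts after projection as $z^b\partial^n$ [6]. Put $\Delta=\prod_{i<j}(z_i-z_j)$ and $J_j=\prod_{i\ne j}(z_j-z_i)$. For $N$ distinct orbitals $(b_i,n_i)$ the two projections are

$$\psi^{\rm I}=\det\big[z_j^{b_i}\partial_j^{n_i}\big]\,\Delta,\qquad \psi^{\rm II}=\Delta^{-1}\det\big[z_j^{b_i}\partial_j^{n_i}J_j\big].\tag{1}$$

Since $L=N(N-1)/2+\sum_i(b_i-n_i)$, minimizing the CF cyclotron energy $\sum_i n_i$ at fixed $L$ means minimizing $\sum_i b_i$. For $2\le L\le N$ the minimum is $\sum_i b_i=1$. An orbital with $n\ge N$ makes (1) vanish, so the candidates are

$$(1,k)\quad\text{and}\quad(0,n),\qquad 0\le n\le N-1,\quad n\ne L+k-1,\tag{2}$$

with $0\le k\le N-L$. We shall see that, for each method, all $k$ give the same state, as was anticipated in Ref. [7].

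Let $\mathcal O_{\rm I}$ and $\mathcal O_{\rm II}$ be the moduli of the normalized overlaps with $\Phi$. Both equal one for $L=2,3$ [3]. We write $d=N-L$, $(N)_\ell=N!/(N-\ell)!$, and $S(L,\ell)$ for the Stirling numbers of the second kind. The letters $c,C$ denote positive constants, and $[t^p]$ extracts a coefficient.

Our first result is that, for all $2\le L\le N$,

$$\mathcal O_{\rm I}^2=\frac1{DW},\qquad D=\frac{(N)_L}{(L-1)!^2}\sum_{\ell=1}^L\frac{S(L,\ell)(\ell-1)!^2}{(N)_\ell},\qquad W=\frac1{d!}\int_0^\infty u^de^{-u}\Big(1-\frac uN\Big)^Ldu.\tag{3}$$

From this we derive, with an absolute constant $\delta>0$ and the explicit function $I$ of Eq. (18),

$$-\ln\mathcal O_{\rm I}^2=\frac{(d+1)(d+2)}{24N}+O\Big(\frac{(d+1)^3}{N^2}\Big)\qquad\text{uniformly for }0\le d\le\delta N,\tag{4}$$

$$-N^{-1}\ln\mathcal O_{\rm I}^2\to I(x)>0\qquad\text{if }L/N\to x\in(0,1),\tag{5}$$

$$\mathcal O_{\rm I}^2\le(CL/N)^{L/5}\qquad\text{for }4\le L\le N/2.\tag{6}$$

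Passing to subsequences on which $L/N$ converges, these three statements give the complete large-$N$ answer:

$$\mathcal O_{\rm I}^2\to e^{-\tau^2/24}\qquad\text{whenever }L\ge4\text{ and }\frac{N-L}{\sqrt N}\to\tau\in[0,\infty].\tag{7}$$

For Method II we prove

$$\max_{4\le L\le N}\mathcal O_{\rm II}\to0,\qquad \mathcal O_{\rm II}^2\le\frac{(8e)^L}{4(L-1)!}.\tag{8}$$

In particular, *the two projections of the same single vortex determinant are asymptotically orthogonal.* Table 1 collects the results.

| Angular momentum | Method I | Method II |
|---|---|---|
| fixed $L\ge4$ | $\to0$ | $\to0$ |
| $L/N\to x\in(0,1)$ | $e^{-NI(x)+o(N)}$ | $\le C^N/L!$ |
| $(N-L)/\sqrt N\to\tau<\infty$ | $\to e^{-\tau^2/24}$ | $\le C^N/L!$ |
| $L=N$ | $1-\frac1{12N}+O(N^{-2})$ | $\le C^N/N!$ |
| $L=r(N-r+1)$, fixed $r\ge2$ | $\le e^{-cN}$ | not treated |

*Table 1. Squared overlaps between CF and exact yrast states as $N\to\infty$.*

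**Direct projection:** Substitute $k!\,h_k$ for $z_i^k$, for every particle $i$ and every $k\ge0$. This maps symmetric polynomials $\psi$ one-to-one onto homogeneous polynomials $\hat\psi$ of degree $N$ in $h_0,h_1,\dots$. It sends $e^{tz_i}$ to $h(t)=\sum_k h_kt^k$, and $z^b\partial^nz^p$ to $p!\,[t^p]\,t^nh^{(b)}(t)$.

Expand both determinants in $\psi^{\rm I}$ as permutation sums, as in Ref. [6]. After the substitution, one of the two sums merely gives a factor $N!$, so that

$$\hat\psi^{\rm I}\propto\det\big([t^p]\,t^{n_i}h^{(b_i)}(t)\big)_{1\le i\le N,\ 0\le p<N}.\tag{9}$$

Dividing all $N$ series by $h(t)$ is a triangular transformation, which takes out a factor $h_0^N$. The rows with $b=0$ then become unit vectors. For the orbitals (2) a single entry remains:

$$\hat\psi^{\rm I}\propto h_0^N\,[t^{L-1}]\,h'/h=L\,h_0^N\,[t^L]\ln h(t).$$

This does not depend on $k$. A common shift of the coordinates by $a$ multiplies $h$ by $e^{at}$, so the state is translation invariant (TI).

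Now expand the logarithm in powers of $h/h_0-1$. The term $h_0^{N-\ell}(h-h_0)^\ell$ is the image of the average of $\prod_{i\in\mathcal S}(e^{tz_i}-1)$ over all $\ell$-element sets $\mathcal S$ of particles. Hence $\psi^{\rm I}$ is proportional to

$$\Psi=\sum_{|\alpha|=L}(-1)^{\ell-1}\frac{(\ell-1)!}{(N)_\ell}\,\frac{L!}{\alpha!}\,z^\alpha,\tag{10}$$

where $\ell$ is the number of nonzero entries of $\alpha$. This is Fisher's $k$-statistic [9], the unbiased estimator of the $L$th cumulant. The sum in $D$ is of the type that occurs in its sampling variance.

At fixed $\ell$ we have $\sum_\alpha L!/\alpha!=S(L,\ell)(N)_\ell$. Therefore

$$\|\Psi\|^2=(L-1)!^2D\Big/\binom NL,\qquad |\langle e_L,\Psi\rangle|=(L-1)!.$$

The substitution $z_i\to z_i-z_c$ is the orthogonal projection onto TI polynomials. Thus $\langle\Phi,\Psi\rangle=\langle e_L,\Psi\rangle$ and $\|\Phi\|^2=\langle e_L,\Phi\rangle$. Reading off the coefficient of $z_1\cdots z_L$ in $\Phi=\sum_j\binom{d+j}j(-z_c)^je_{L-j}$ gives

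$$\|\Phi\|^2=\binom NL\sum_{j=0}^L\binom{d+j}j\frac{(-1)^j(L)_j}{N^j}=\binom NL W.$$

This proves (3).

**Small angular momenta:** Write $W_L$ for $W$ at fixed $N$. Integrate the derivative of $u^{N-q}(N-u)^qe^{-u}$ over $u>0$, multiplying its two terms of lower degree by $[u+(N-u)]/N=1$. The result is

$$N^2W_{q+1}=q(N-q+1)W_{q-1}+2qNW_q,\qquad 1\le q<N,$$

with $W_0=1$ and $W_1=0$. Thus $W_2=1/N$, $W_3=4/N^2$ and $W_4=3(N+6)/N^3$. For $L=4$, Eq. (3) becomes

$$\mathcal O_{\rm I}^2=\frac{12N}{(N+1)(N+6)}.$$

At $N=4,5,6$ this gives $\mathcal O_{\rm I}=0.980,\ 0.953,\ 0.926$, the values tabulated in Ref. [7].

Both terms in the recursion are nonnegative. Keeping only the second, or only the first, gives

$$W\ge\frac{2^{L-2}(L-1)!}{N^{L-1}}\quad(2\le L\le N),\qquad W\ge\frac{(L-1)!!}{(2N)^{\lceil L/2\rceil}}\ge c^L\Big(\frac LN\Big)^{\lceil L/2\rceil}\quad(2\le L\le N/2).\tag{11}$$

For $4\le L\le N/2$, keep only the term $\ell=\lfloor L/4\rfloor\ge L/7$ in $D$. We have

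$$S(L,\ell)\ge\ell^{L-\ell},\qquad (L-1)!/(\ell-1)!\le L^{L-\ell},\qquad (N-\ell)!/d!\ge(N/2)^{L-\ell}.$$

So $D\ge(N/14L)^{L-\ell}$, and $DW\ge c^L(N/L)^{\lfloor L/2\rfloor-\lfloor L/4\rfloor}$. The last exponent is at least $L/5$, which proves (6).

**Angular momenta of order $N$:** We first show that, for any fixed $x_0>0$ and uniformly for $x_0N\le L\le N$,

$$D=L\binom NL K\,\big(1+O(e^{-cN})\big),\qquad K=\int_0^\infty(1-e^{-s})^Ns^{-L}\,ds.\tag{12}$$

Insert into $D$ the identities

$$S(L,\ell)(\ell-1)!=(L-1)!\,[t^{L-1}]\,e^t(e^t-1)^{\ell-1},\qquad\frac{(\ell-1)!}{(N)_\ell}=\int_0^1(1-v)^{\ell-1}v^{N-\ell}dv.$$

Terms with $\ell>L$ do not affect the coefficient of $t^{L-1}$, so at fixed $v$ we can sum the full geometric series. With $v=1-e^{-s}$ this gives

$$D=L\binom NL\int_0^1v^NR\,dv,\qquad R=\operatorname*{Res}_{t=0}\frac{t^{-L}}{e^{-t}-e^{-s}}.$$

The interval $1\le s\le2$ shows that $K\ge\kappa^L$, where $\kappa=\frac12(1-1/e)^{1/x_0}$. Fix an odd multiple $T$ of $\pi$ with $T-1>2/\kappa$.

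For $s>T$, integration over the circle $|t|=T-1$ gives $R=O((T-1)^{-L})$. For $s\le T$, integrate around the rectangle $|\operatorname{Re}t|\le T+1$, $|\operatorname{Im}t|\le T$. On its boundary the denominator is bounded away from zero, uniformly in $s$. Collecting the other poles, we obtain

$$R=e^s\sum_{2\pi|n|<T}(s+2\pi in)^{-L}+O(T^{-L}).$$

Since $dv=e^{-s}ds$, the term $n=0$ gives $K+O(T^{1-L})$. Each of the other terms is pointwise smaller by at least a factor $(1+4\pi^2/T^2)^{-L/2}$. All errors are therefore exponentially small compared with $K$, which proves (12).

Consider now the neighbourhood of the single vortex. Put $m=d+1$, and let $U$ have the gamma density $u^de^{-u}/d!$. The substitutions $s=2U/N$ in $K$ and $u=U/2$ in $W$ give

$$D=2^m\frac{(N)_m}{N^m}\,\mathbb E\Big[\Big(\frac{\sinh(U/N)}{U/N}\Big)^N\Big]\big(1+O(e^{-cN})\big),\qquad W=2^{-m}\,\mathbb E\Big[e^{U/2}\Big(1-\frac U{2N}\Big)^L\Big].\tag{13}$$

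Fix a small $\varepsilon>0$, and let $d\le\delta N$ with $\delta\le\varepsilon$. For $0\le u\le\varepsilon N$, the two quantities being averaged are $e^{f_1(u)}$ and $e^{f_2(u)}$, where

$$f_1=\frac{u^2}{6N}+O\Big(\frac{u^3}{N^2}\Big),\qquad f_2=\frac{ud}{2N}-\frac{u^2}{8N}+O\Big(\frac{(m+u)^3}{N^2}\Big).\tag{14}$$

Both satisfy $|f'|\le C(m+u)/N$ and $|f''|\le C/N$. We claim that, conditionally on $U\le\varepsilon N$,

$$\ln\mathbb E\,e^{f(U)}=\mathbb E f(U)+O(m^3/N^2).\tag{15}$$

By Taylor's formula for $\lambda\mapsto\ln\mathbb E\,e^{\lambda f}$, it suffices to bound the variance of $f$ under the density proportional to $u^de^{-u+\lambda f(u)}$ on $[0,\varepsilon N]$, for $0\le\lambda\le1$. In the variable $\sqrt u$ this density has the form $e^{-\phi}$ with

$$\phi''=\frac{2d+1}u+2-\lambda(2f'+4uf'')\ge1,$$

provided $\varepsilon$ is small. For a probability density $e^{-\phi}$ on an interval with $\phi''\ge1$, the Brascamp–Lieb inequality [10] states that $\operatorname{Var}g\le\mathbb E\,g'^2$. Here it bounds the variance by $4\,\mathbb E[uf'(u)^2]$.

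Since $|f'|\le\frac12$, the ratio of the tilted density to $u^de^{-u/2}$ is nonincreasing. Its $p$th moment is therefore $O(m^p)$. The variance is thus $O(m^3/N^2)$, which proves (15).

It remains to discard the range $U>\varepsilon N$. In $K$ this is the range $s>2\varepsilon$, where the integrand is at most $[(1-e^{-s})/s]^L$. It contributes at most $C\theta^L$, with $\theta<1$ depending only on $\varepsilon$. The factor $(N/2)^m/d!$ that converts $K$ into the first expectation is at most $e^{\eta N}$ for large $N$, where $\eta\to0$ as $\delta\to0$.

In the second expectation, $|1-y|\le e^{y/2}$ bounds the contribution by

$$\mathbb E[e^{3U/4};\,U>\varepsilon N]\le8^me^{-\varepsilon N/8}.$$

This bound also controls the probability and the low moments of the tail. The retained parts are $e^{O(m^2/N)}$ by (14) and (15), so for small $\delta$ all tails are exponentially small in comparison.

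Now use $\mathbb EU=m$, $\mathbb EU^2=m(m+1)$ and $\ln[(N)_m/N^m]=-md/2N+O(m^3/N^2)$. Equations (13)–(15) give

$$\ln(DW)=-\frac{md}{2N}+\frac{m(m+1)}{6N}+\frac{md}{2N}-\frac{m(m+1)}{8N}+O\Big(\frac{m^3}{N^2}\Big),\tag{16}$$

which is (4). At $L=N=43$ the approximation $\mathcal O_{\rm I}\approx1-1/(24N)$ gives $0.9990$, the value reported in Ref. [6].

Next let $L/N\to x\in(0,1)$, put $\xi=\sqrt x$, and apply Laplace's method. The integrand of $K$ has a unique maximum, at the point $s$ determined by

$$s/(e^s-1)=x.\tag{17}$$

With $u=Ny$, the modulus of the integrand of $W$ is governed by $(1-x)\ln y-y+x\ln|1-y|$. This has its maxima at $y=1\mp\xi$. The first exceeds the second by $2\xi-2(1-\xi^2)\operatorname{artanh}\xi>0$, so the range $u>N$, where the integrand may be negative, is negligible. Stirling's formula now gives the limit in (5), with

$$I(x)=\ln(1-e^{-s})-x\ln(s\xi)-(1-x)\ln\big[(1-x)(1+\xi)\big]+\xi-x.\tag{18}$$

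To prove positivity, note that $I\to0$ at both ends of $(0,1)$, and that

$$I'(x)=\ln(\sigma/s),\qquad\sigma=(1-\xi^2)(1+\xi)/\xi.$$

The left side of (17) is decreasing in $s$. Hence $I'$ has the sign of $G(\xi)=\sigma-\ln(1+\sigma/\xi^2)$. Explicitly,

$$G=\frac1\xi+1-\xi-\xi^2+\ln\frac{\xi^3}{1+\xi-\xi^2},\qquad G'=\frac{(2\xi-1)(1-\xi^2)^2}{\xi^2(1+\xi-\xi^2)}.$$

Since $G(0^+)=+\infty$ and $G(1)=0$, the function $G$ changes sign exactly once, from positive to negative. Thus $I$ first increases and then decreases, and it is positive throughout $(0,1)$. This proves (5), and with it (7).

**Jain–Kamilla projection:** Put

$$Q(y)=\prod_j(y-z_j)=A(\partial_y)\,y^N,\qquad A(t)=\sum_{p=0}^N\frac{(-t)^pe_p}{(N)_p}.$$

Then $\partial_j^nJ_j=Q^{(n+1)}(z_j)/(n+1)$. Up to constants, the rows of $\psi^{\rm II}$ are the values at the $z_j$ of the polynomials $Q^{(n+1)}$ and $yQ^{(k+1)}$. For $k=0$ we subtract $NQ$ from the latter, so that all degrees are below $N$. After division by $\Delta$, what remains is the determinant of the coefficients of these polynomials.

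The operator $A(\partial)^{-1}$ is triangular with unit diagonal. It maps $Q^{(n+1)}$ to a multiple of $y^{N-1-n}$, and it maps $yQ^{(k+1)}$ to

$$\big[y-(A'/A)(\partial)\big]\,\partial^{k+1}y^N.$$

For the orbitals (2), only the coefficient of $y^{N-L-k}$ in this polynomial enters the determinant. It is proportional to $[t^{L-1}]A'/A$. Hence, for every $k$,

$$\psi^{\rm II}\propto\chi=L\,[t^L]\ln A(-t).\tag{19}$$

Up to normalization, $\chi$ is the $L$th finite free cumulant of $Q$ [11]. It is TI, because a shift multiplies $A$ by an exponential modulo $t^{N+1}$.

The coefficient of $z_1^L$ in $\chi$ is $\pm N^{-L}$, and likewise for each particle. Therefore

$$\|\chi\|^2\ge N\,L!\,N^{-2L}.\tag{20}$$

To find $\langle\Phi,\chi\rangle=\langle e_L,\chi\rangle$ we may set all $z_i^2=0$. Then $e_p=e_1^p/p!$ and $A(-t)=F(te_1)$, where

$$F(y)=\sum_{p=0}^N\frac{y^p}{p!\,(N)_p}.$$

Writing $F'/F=\sum_ng_ny^n$, we obtain $\langle e_L,\chi\rangle=(N)_L\,g_{L-1}$. The equation $yF''-NF'+F=O(y^N)$ gives

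$$g_0=\frac1N,\qquad(N-n)\,g_n=\sum_{i+j=n-1}g_ig_j\quad(1\le n<N).$$

For $i+j=n-1$ we have $(N)_{i+1}(N)_{j+1}\ge N\,(N)_n$. Induction then gives

$$0<g_n\le\frac{{\rm Cat}_n}{N^n(N)_{n+1}},$$

where ${\rm Cat}_n\le4^n$ is the Catalan number. Combining this with (20), $\|\Phi\|^2=\binom NLW$ and $(N)_L\ge(N/e)^L$, we find

$$\mathcal O_{\rm II}^2\le\frac{N\,{\rm Cat}_{L-1}^2}{(N)_L\,W}\le\frac{16^{L-1}e^L}{N^{L-1}\,W}.$$

The first bound in (11) now gives the inequality in (8), which is small for all large $L$, uniformly in $N$. For each fixed $L\ge4$, the second bound in (11) gives $\mathcal O_{\rm II}^2=O(N^{1-\lfloor L/2\rfloor})\to0$. This completes the proof of (8).

The decrease of $\mathcal O_{\rm II}$ seen at $N=4,5,6$ in Ref. [7] is therefore not a finite-size effect. Differences between the two projections for highly excited CFs in the electronic problem are discussed in Ref. [12].

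**Several vortices:** Fix $r\ge2$, let $N>r^2$, and take $L=r(N-r+1)$. These angular momenta, $2N-2,\ 3N-6,\dots$, are the next CF cusps listed in Ref. [2]. We consider the compact state with orbitals $(0,n)$, $n<N-r$, and $(1,n)$, $n<r$.

It is the unique state of lowest cyclotron energy at this $L$. Indeed, if $\sum_i b_i\le r$ and fewer than $r$ orbitals have $b>0$, the angular momentum is at most $(r-1)N+r<L$. Among states with $r$ orbitals at $b=1$ and the rest at $b=0$, ours alone has maximal angular momentum.

We show that *the overlap of $\psi^{\rm I}$ with any normalized yrast state is at most $e^{-cN}$ for large $N$*, with $c$ depending on $r$. The reason is that the CF state condenses into the $r$-fold quantized vortex $z^r$, whose instability is familiar from mean-field theory [13].

Normalize $\hat\psi$ to equal the determinant (9). Dividing the rows by $h$ gives

$$\hat\psi=\pm h_0^N\det\big[\gamma_{N-r+i-n}\big]_{0\le i,n<r},\qquad\gamma_q=[t^q]\,h'/h.\tag{21}$$

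Let $\psi_\nu$ be the amplitude of the normalized Fock state with occupation numbers $\nu_k$. Then

$$\hat\psi=\sum_\nu\psi_\nu\Big(\frac{N!}{\prod_k\nu_k!}\Big)^{1/2}\prod_k\big(\sqrt{k!}\,h_k\big)^{\nu_k}.\tag{22}$$

For $h=1+t^r$, we have $\gamma_q=\pm r$ if $q\equiv-1\pmod r$, and $\gamma_q=0$ otherwise. The matrix in (21) then has exactly one nonzero entry in each row and column. So $h_0^{r-1}h_r^{N-r+1}$, the only possible monomial in $h_0$ and $h_r$ alone, has coefficient $\pm r^r$. By (22),

$$\|\psi\|^2\ge N^{-r}\,r!^{-N}.\tag{23}$$

To bound the amplitudes from above, fix $\nu$ and restrict $h$ to the torus $|h_k|^2=\nu_k/(N\,k!)$. At most $\sqrt{2L}+1$ orbitals are occupied, so Cauchy's estimate and Stirling's formula give

$$|\psi_\nu|^2\le e^{o(N)}\max|\hat\psi|^2,$$

uniformly in $\nu$. Replacing $h(t)$ by $h(\rho t)$ multiplies $\hat\psi$ by $\rho^L$. Hadamard's inequality applied to (9) therefore yields, on the torus,

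$$|\hat\psi|^2\le L^{2r}\rho^{-2L}\Big(\sum_k\frac{\nu_k}N\,\frac{\rho^{2k}}{k!}\Big)^N.$$

Choose $\rho^2=r+\frac12$. Then $\rho^{2k}/k!\le\big(1-\frac1{2r+2}\big)\rho^{2r}/r!$ for all $k\ne r$. Together with (23), this gives

$$\frac{|\psi_\nu|^2}{\|\psi\|^2}\le\exp\Big(-\frac{N-\nu_r}{2r+2}+o(N)\Big).\tag{24}$$

The number of Fock states is at most the number of partitions of $L$, which is $e^{O(\sqrt N)}$. Let $\Pi_\varepsilon$ project onto $\nu_r\ge(1-\varepsilon)N$. For each $\varepsilon>0$, the normalized CF state thus lies in the range of $\Pi_\varepsilon$ up to an exponentially small remainder.

We now compare energies. Put $M=N(N-1)/2$ and $w_k=\binom{2k}k4^{-k}$. Two particles in orbital $k$ have interaction energy $w_k$. In a unit vector in the range of $\Pi_{2\varepsilon}$, particles 1 and 2 are both in orbital $r$ with probability at least $1-4\varepsilon$. In such a state

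$$\langle H\rangle/M=\langle P_{12}\rangle\ge w_r-O(\sqrt\varepsilon).\tag{25}$$

For comparison, take the Fock state with $\lfloor L/(r+1)\rfloor$ particles in orbital $r+1$, one particle carrying the remaining angular momentum, and all others in orbital $0$. A pair in orbitals $0$ and $r+1$ has energy $2^{-r}$. The yrast energy is therefore at most $M(w'+o(1))$, where

$$w'=\frac{1+r^2w_{r+1}+r\,2^{1-r}}{(r+1)^2}<w_r.$$

For $r=2$ the last inequality reads $13/36<3/8$. For $r\ge3$ it follows from $w_{r+1}<w_r$ and $(2r+1)w_r\ge35/16>1+r\,2^{1-r}$.

A standard argument of Combes–Thomas type converts this energy difference into an overlap bound. The operator $B=1-H/M$ satisfies $0\le B\le1$ and changes $\nu_r$ by at most two. For large $N$, its eigenvalue on a normalized yrast state $\Phi$ is at least $\beta'=1-(w_r+w')/2$. By (25) we can fix $\varepsilon$ and $\beta<\beta'$ such that $\|\Pi_{2\varepsilon}B\Pi_{2\varepsilon}\|\le\beta$.

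For $p=\lfloor\varepsilon N/2\rfloor$ we have $B^p\Pi_\varepsilon=(\Pi_{2\varepsilon}B\Pi_{2\varepsilon})^p\Pi_\varepsilon$. Hence

$$|\langle\Phi,\Pi_\varepsilon\psi\rangle|\le(\beta/\beta')^p\,\|\psi\|.$$

Together with (24), this proves the claim. It explains the downward trend of the $L=2N-2$ overlaps in Ref. [2], from $0.983$ at $N=5$ to $0.848$ at $N=10$.

Finally, we account for the exact CF state at $N=4$, $L=7$, which Ref. [3] found but could not explain. Its orbitals are $(0,0),(1,0),(2,0),(0,2)$. Both projections give

$$\psi\propto\sum_j\Delta_j^2\,(z_j-z_c),$$

where $\Delta_j$ is the Jastrow factor without particle $j$. This polynomial is TI, is nonzero at $(0,0,1,3)$, and vanishes when three coordinates coincide.

The symmetric TI polynomials of degree 7 form a two-dimensional space containing $q=\sum_i(z_i-z_c)^7$. In $Hq$ the terms involving the means of complementary pairs cancel, leaving $Hq=3q$. Moreover $\langle q,\psi\rangle=4\cdot7!\,\psi(1,0,0,0)=0$, so $\psi$ is the other eigenvector.

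Every symmetric TI polynomial of odd degree vanishes at $(u,u,v,v)$, and so is annihilated by $P_{12}P_{34}$. On such states $\langle P_{12}+P_{34}\rangle\le1$, and hence $\langle H\rangle\le3$. Thus $\psi$ is a lowest TI state.

The large-$N$ results above concern $L=O(N)$. They do not decide the quality of CF states in the quantum Hall regime $L\sim N^2$.
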